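\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\tV}{\widetilde V}

\title{$\Q$-Smoothings of Threefold Mori Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every extremal $K$-negative contraction of a terminal threefold onto a positive-dimensional base can be deformed, near any fibre, to a contraction of a threefold with only cyclic quotient singularities. The new cases are the divisorial contractions to a point and the del Pezzo fibrations; for the latter this answers a question of Mori and Prokhorov. For arbitrary relative Picard number we obtain the same conclusion up to points of type $A_{1,2}/4$.

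\medskip\noindent
\emph{Key words:} terminal singularities; $\Q$-smoothings; del Pezzo fibrations; divisorial contractions

\noindent
\emph{2020 Mathematics Subject Classification:} 14D15; 14E30; 14B07; 14J30
\end{abstract}

\section{Introduction}

Let $f\colon X\to Z$ be a contraction of a threefold with terminal singularities such that $-K_X$ is $f$-ample, and let $F=f^{-1}(o)$ be a fibre. By the classification of Reid and Mori, every singular point of $X$ has a $\Q$-smoothing, that is, a deformation whose general fibre has only cyclic quotient singularities. It is natural to ask whether all these points can be $\Q$-smoothed by a deformation of a neighbourhood of $F$.

The passage from local to global deformations is governed by the exact sequence
\[
\operatorname{Ext}^1(\Omega_X,\sO_X)\to\bigoplus_{p\in F}T^1_p\to H^2(X,\Theta_X),
\]
where $Z$ is a small affine neighbourhood of $o$ and $T^1_p$ is the space of first-order deformations of the germ $(X,p)$. If $\dim F\le 1$, the last group vanishes and the answer is positive; this is used by Koll\'ar and Mori in their study of flips \cite[Section 11]{KM}. If $F$ contains a surface, the last map can be nonzero, even for an extremal contraction (see Example~\ref{ex.six}).

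When $Z$ is a point, the existence of a $\Q$-smoothing is a conjecture of Alt{\i}nok, Brown and Reid \cite[4.8.3]{ABR}. It was proved by Namikawa \cite{Nam} for Gorenstein $X$, by Minagawa \cite{Min} in a further case, and by Sano \cite{Sano1} in the absence of points of type $cAx/4$. In \cite{Sano2}, Sano showed that only one singularity can resist, namely
\begin{equation}\label{eq.A}
A_{1,2}/4\colon\qquad \big\{x^2+y^2+z^3+u^2=0\big\}/\mu_4(1,3,2,1).
\end{equation}
He also showed that the coboundary map on which his proof relies is zero at such a point. The statement is still recorded as a conjecture in \cite[Conjecture 2.21]{HS}. For del Pezzo fibrations, the existence of a $\Q$-smoothing is one of the questions raised by Mori and Prokhorov in their work on multiple fibres \cite{MP}.

In this paper we solve the problem for all extremal contractions with $\dim Z>0$, with no restriction on the terminal singularities.

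\begin{Theorem*}[Theorem \ref{thm.main}]
Let $f\colon X\to Z$ be as above, with $\dim Z>0$, and let $o\in Z$.
\begin{enumerate}
\item[$(1)$] If $f$ is extremal, then the germ of $f$ over $o$ has a $\Q$-smoothing.
\item[$(2)$] The same holds for arbitrary $f$, provided that $F$ contains no point of type $A_{1,2}/4$, or no fixed component of $|-K_X|$.
\item[$(3)$] In every case, the germ has a deformation whose general fibre has only cyclic quotient singularities and points of type $A_{1,2}/4$.
\end{enumerate}
\end{Theorem*}

Two cases are left open: the non-extremal contractions not covered by (2), and the original conjecture, where $Z$ is a point.

The proof runs as follows. As in \cite{Nam,NS,Sano1}, we compare the first-order deformations of $X$ with the cohomology of logarithmic $2$-forms on a resolution. The new step is to twist these forms by one half of an anticanonical divisor $S$. Such a divisor passes through every point of type \eqref{eq.A}, and the twist makes the coboundary map injective there (Lemma~\ref{lem.A}). We do not control the singularities of $S$. However, the vanishing theorem that we need holds for arbitrary singularities, as long as no component of $S$ is contracted to a point (Theorem~\ref{thm.van}). For an extremal contraction, a divisor with this property exists by Riemann--Roch (Theorem~\ref{thm.eleph}).

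\begin{Notation}
We work over $\C$ and varieties are quasi-projective. A \emph{Fano contraction} is a projective morphism $f\colon X\to Z$ of normal varieties such that $f_*\sO_X=\sO_Z$, $X$ is a terminal threefold and $-K_X$ is $f$-ample. It is \emph{extremal} if $X$ is $\Q$-factorial and $\rho(X/Z)=1$. A prime divisor is called \emph{contracted} if its image in $Z$ is a point.

We fix $o\in Z$, write $F=f^{-1}(o)$, and replace $Z$ by an affine neighbourhood of $o$, so small that the finite set $\Sigma=\operatorname{Sing}X$ lies in $F$. We put $X^\circ=X\setminus\Sigma$. The Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} then reads
\begin{equation}\label{eq.KV}
H^i(X,\sO_X(N))=0\qquad\text{for } i>0,
\end{equation}
for every $\Q$-Cartier Weil divisor $N$ such that $N-K_X$ is $f$-nef and $f$-big.
\end{Notation}

\section{A brief review of terminal singularities and their deformations}\label{sec.review}

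By \cite{Mori,Reid}, the analytic germ of a terminal threefold at a point $p$ is a quotient $V/\mu_r$, where $\mu_r$ acts freely on $V^*=V\setminus\{0\}$. Either $V$ is smooth, and we call $p$ a \emph{quotient point}, or $V=\{\varphi=0\}\subset\C^4$ is an isolated compound Du Val singularity, with $\mu_r$ acting diagonally and $\varphi$ semi-invariant. In the second case there are two possibilities.
\begin{itemize}
\item The equation $\varphi$ is invariant. We call $p$ \emph{ordinary}.
\item The point has type $cAx/4$. This means that $r=4$, the coordinates $(x,y,z,u)$ have characters $(1,3,2,1)$, and $\varphi=x^2+y^2+h(z,u)$ with $h\in(z,u)^2$ reduced.
\end{itemize}
At a point of type $cAx/4$ we give $z$ and $u$ the weights $2$ and $1$. All monomials of $h$ have weight congruent to $2$ modulo $4$. We denote by $d$ the lowest weight that occurs and by $h_d$ the corresponding part of $h$. If $d=2$, an equivariant change of coordinates gives $h=u^2+z^{2k+1}$ with $k\ge1$. The case $k=1$ is the point \eqref{eq.A}.

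We use the following standard facts, see \cite{Artin76,Sch} and also \cite{Sano1,Sano2}.
\begin{enumerate}
\item[(a)] A Cohen--Macaulay threefold with isolated singularities has the same infinitesimal deformations as its smooth locus. In particular, $T^1_p=H^1(U\setminus\{p\},\Theta)$ for every affine or Stein neighbourhood $U$ of $p$ containing no other singular point.
\item[(b)] Quotient points are rigid. At the other points, pull-back identifies $T^1_p$ with the subspace of
\[
T^1_V=H^1(V^*,\Theta)\cong\sO_{\C^4,0}/(\varphi,\partial\varphi)
\]
given by the functions with the same character as $\varphi$. If such functions $g_1,\dots,g_n$ give a basis, then $\{\varphi+\sum c_ig_i=0\}/\mu_r$ is a semiuniversal deformation of the germ. In particular, the germ is unobstructed.
\end{enumerate}
Up to sign, the class of $g$ in $H^1(V^*,\Theta)$ is represented by the cocycle
\begin{equation}\label{eq.cocycle}
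g\left(\frac{\partial_i}{\partial_i\varphi}-\frac{\partial_j}{\partial_j\varphi}\right)
\end{equation}
for the cover by the open sets $\{\partial_i\varphi\ne0\}$. At a point of type $cAx/4$ we always choose representatives depending only on $z$ and $u$, so that
\[
g=\alpha z+\beta u^2+(\text{terms of weight}\ge 6).
\]

\begin{Definition}\label{def.lead}
Let $p$ be a non-quotient point. The \emph{leading coefficient} $\lambda_p$ is the following surjective linear map on $T^1_p$. A class is \emph{good} if it satisfies the condition in the last column.
\[
\begin{array}{lll}
p\text{ ordinary:}&\lambda_p(g)=g(0)\in\C,& g(0)\ne0;\\[2pt]
cAx/4,\ d=2\text{:}&\lambda_p(g)=\alpha\in\C,&\alpha\ne0;\\[2pt]
cAx/4,\ d\ge6\text{:}\quad&\lambda_p(g)=(\alpha,\beta)\in\C^2,\quad&\alpha\ne0\ \text{ and }\ h_d(-\beta/\alpha,1)\ne0.
\end{array}
\]
\end{Definition}

These maps are well defined, because the ideal $(h,h_z,h_u)$ equals $\big(u,z^{2k}\big)$ if $d=2$, and involves only weights $\ge4$ if $d\ge6$. Good classes exist, and being good depends only on the leading coefficient.

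\begin{Lemma}\label{lem.good}
If a deformation of $(X,p)$ over a disc has a good Kodaira--Spencer class, then its fibres over small $t\neq0$ have only cyclic quotient singularities near $p$.
\end{Lemma}

\begin{proof}
By (b), the deformation is $\{\Psi=0\}/\mu_r$, where $\Psi=\varphi+\sum c_i(t)g_i$, $c_i(0)=0$, and $g=\sum c_i'(0)g_i$ is good. It is enough to show that $\{\Psi=0\}\subset\C^5$ is smooth away from the origin. Indeed, $t$ is then constant on each component of its critical locus, so that the fibres of $\{\Psi=0\}$ over small $t\ne0$ are smooth.

In the ordinary case $\partial_t\Psi(0)\ne0$. If $d=2$, the quadratic part $x^2+y^2+u^2+\alpha tz$ of $\Psi$ is nondegenerate. If $d\ge6$, give $(x,y,z,u,t)$ the weights $(d/2,d/2,2,1,d-2)$. The part of lowest weight of $\Psi$ is
\[
x^2+y^2+h_d(z,u)+t\big(\alpha z+\beta u^2\big).
\]
At a critical point of this polynomial we have $x=y=0$ and $z=-\beta u^2/\alpha$. Euler's relation gives $h_d(-\beta/\alpha,1)u^d=0$, hence $u=z=0$, and then the derivative in $z$ gives $t=0$. Therefore $\Psi$ is semiquasihomogeneous and has an isolated critical point.
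\end{proof}

\section{Vanishing for logarithmic 2-forms}

In this section, $\pi\colon Y\to Z$ is a projective morphism from a smooth threefold to an affine variety, and $E$ is a reduced simple normal crossing divisor on $Y$. For a $\Q$-divisor $Q$ we set
\[
\sG(E,Q)=\Omega^2_Y(\log E)(\lceil Q\rceil-E)\cong\Theta_Y(-\log E)(\lceil Q\rceil)\otimes\omega_Y .
\]

\begin{Theorem}[\cite{AMPW}]\label{thm.AMPW}
If $Q$ is $\pi$-ample and its fractional part $\{Q\}$ is supported on $E$, then $H^2(Y,\sG(E,Q))=0$.
\end{Theorem}

The result of \cite{AMPW} is that $H^i\big(Y,\Omega_Y^j(\log E)(-\lceil Q\rceil)\big)=0$ for $i+j<\dim Y$, when $Y$ is projective, $Q$ is ample and $\{Q\}$ is supported on $E$. Its case $i=j=1$ is Serre dual to the projective version of Theorem~\ref{thm.AMPW}, and the relative version follows in the usual way. Namely, embed $Y$ in $Z\times\PP^N$ by a multiple of $Q$, take the closure over a projective compactification $\overline Z$, and resolve at the boundary. This gives $\overline\pi\colon\overline Y\to\overline Z$, a simple normal crossing divisor $\overline E$ consisting of $E$ and the boundary, and a $\overline\pi$-ample extension $\overline Q$ with fractional part supported on $\overline E$. Adding to $\overline Q$ the pull-back of a sufficiently ample divisor, the Leray spectral sequence gives $R^2\overline\pi_*\sG\big(\overline E,\overline Q\big)=0$.

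The normal crossing hypothesis is needed only for the contracted components of $\{Q\}$. The reason is the following fact:
\begin{equation}\label{eq.support}
H^2(Y,\mathcal C)=0\quad\text{if $\mathcal C$ is a coherent torsion sheaf whose support contains no contracted divisor.}
\end{equation}
Indeed, $Z$ is affine and the fibres of the support over $Z$ have dimension at most $1$.

\begin{Theorem}\label{thm.van}
If $Q$ is $\pi$-ample and every contracted component of $\{Q\}$ lies in $E$, then $H^2(Y,\sG(E,Q))=0$.
\end{Theorem}

\begin{proof}
Let $W$ be the union of the components of $\{Q\}$ that do not lie in $E$. Choose a sequence of blow-ups $\mu\colon Y'\to Y$ such that $Y'$ is smooth and $E'=\mu^{-1}(E\cup W)\cup\operatorname{Exc}(\mu)$ is a simple normal crossing divisor. Let $R$ be an effective exceptional divisor with $-R$ ample over $Y$. For small $\varepsilon>0$, the divisor $Q'=\mu^*Q-\varepsilon R$ is ample over $Z$ and
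\[
\lceil Q'\rceil=\lceil\mu^*Q\rceil\le\mu^*\lceil Q\rceil.
\]
Write $\sG=\sG(E,Q)$ and $\sG'=\sG(E',Q')$. By Theorem~\ref{thm.AMPW}, $H^2(Y',\sG')=0$. The differential of $\mu$ gives an injective map
\[
\sG'\to\mathcal H:=\mu^*\big(\Theta_Y(-\log E)(\lceil Q\rceil)\big)\otimes\omega_{Y'}.
\]
Since $R\mu_*\omega_{Y'}=\omega_Y$, we have $R\mu_*\mathcal H=\sG$. Hence the map
\[
H^2(Y,\mu_*\sG')\to H^2(Y,\sG)=H^2(Y',\mathcal H)
\]
factors through $H^2(Y',\sG')$ and is zero. On the other hand, $\sG/\mu_*\sG'$ is supported on $W\cup\mu(\operatorname{Exc}(\mu))$, so the same map is surjective by \eqref{eq.support}.
\end{proof}

\section{Anticanonical divisors of extremal contractions}

Let $f\colon X\to Z$ be a Fano contraction with $\dim Z>0$. Its general fibre is a point, a smooth rational curve or a smooth del Pezzo surface. Since $Z$ is affine, it follows that $|-K_X|\ne\varnothing$.

\begin{Theorem}\label{thm.eleph}
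If $f$ is extremal, then $F$ contains no fixed component of $|-K_X|$.
\end{Theorem}

For divisorial contractions this is a weak form of Kawakita's theorem on general elephants \cite{Kaw03,Kaw05}. We give a short proof that also covers fibrations. The use of the singular Riemann--Roch formula along a fibre follows \cite{Kaw03,Kaw05,MP}.

\begin{proof}
Let $\Phi\subset F$ be a prime divisor. If $f$ is birational, then $-\Phi$ is $f$-ample by the negativity lemma. Otherwise $\Phi$ is disjoint from a general fibre, and so it is numerically trivial over $Z$. In both cases $-\Phi$ is $f$-nef.

Choose a projective compactification $\overline X$ of $X$ that is smooth along the boundary, and write $K=K_{\overline X}$. For a Weil divisor $L$ on $\overline X$, put
\[
\delta(L)=\chi\big(\overline X,\sO(L)\big)-\chi\big(\overline X,\sO(L-\Phi)\big)=\chi\big(\sO_X(L)/\sO_X(L-\Phi)\big).
\]
If \eqref{eq.KV} applies to both $L$ and $L-\Phi$, then
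\begin{equation}\label{eq.delta}
\delta(L)=\dim H^0(X,\sO_X(L))/H^0(X,\sO_X(L-\Phi)).
\end{equation}
This is the case for $L=-K$, so we have to prove that $\delta(-K)>0$.

First, $\delta(K)\ge0$. If $f$ is birational, this is \eqref{eq.delta} for $L=K$. Otherwise, Serre duality gives $\delta(K)=\delta(\Phi)$, and \eqref{eq.delta} applies to $L=\Phi$.

Next, we use Reid's formula \cite[Section 10]{Reid}:
\[
\chi(\sO(L))=\chi(\sO)+\frac1{12}L(L-K)(2L-K)+\frac1{12}L\cdot c_2+\sum_{P}c_P(i_P).
\]
Here $P$ runs over the points $\frac1r(1,-1,b)$ of the basket, and $L\sim i_PK$ near the corresponding singular point; such an integer exists by \cite[Corollary 5.2]{Kawamata}. The function $c_P$ has period $r$ and satisfies
\[
c_P(i+1)-c_P(i)=\gamma_P(i)-\frac{r^2-1}{12r},\qquad
\gamma_P(i)=\frac r2\left\|\frac{ib}{r}\right\|\left(1-\left\|\frac{ib}{r}\right\|\right),
\]
where $\|\cdot\|$ is the distance to the nearest integer. The function $\gamma_P$ is even. It is also subadditive, because $s(1-s)$ is increasing and concave on $[0,1/2]$.

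Define $v_P$ by $-\Phi\sim v_PK$ near the point. In the expression
\[
\delta(-K)-\delta(K)=\chi(-K)-\chi(-K-\Phi)-\chi(K)+\chi(K-\Phi)
\]
the terms that are constant or linear in $L$ cancel, and we find
\[
\delta(-K)-\delta(K)=(-K)\cdot(-K-\Phi)\cdot\Phi+\sum_P\big(\gamma_P(v_P)+\gamma_P(v_P-1)-\gamma_P(1)\big).
\]
The intersection number is positive, since $-K$ and $-K-\Phi$ are ample on $\Phi$. Each term of the sum is nonnegative by subadditivity. Hence $\delta(-K)>0$.
\end{proof}

\section{First-order deformations and resolutions}\label{sec.first}

Let $f\colon X\to Z$ be any Fano contraction. Throughout this section, $S$ denotes either the zero divisor or a member of $|-K_X|$ with no contracted component.

Let $\nu\colon Y\to X$ be a resolution obtained by blowing up centres over $\Sigma$, such that $E=\nu^{-1}(\Sigma)$ is a simple normal crossing divisor. At each point of type \eqref{eq.A} we also require that the primary ideal
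\[
\mathfrak b=\big(x^4,y^4,z^6,u^4\big)\subset\sO_{X,p}
\]
becomes invertible on $Y$. Write $\nu^*S=S_Y+2B$, where $S_Y$ is the strict transform and $B$ is an effective $\Q$-divisor supported on $E$. Fix a rational $3$-form $\omega_0$ with divisor $K_X$, and set
\[
Q=-\nu^*K_X-B,\qquad \sG=\sG(E,Q).
\]
Contraction with $\omega_0$ identifies $\Theta_{X^\circ}$ with the restriction of $\sG$ to $X^\circ=Y\setminus E$.

\begin{Lemma}\label{lem.H2}
We have $H^2(Y,\sG)=0$.
\end{Lemma}

\begin{proof}
Let $R$ be an effective exceptional divisor with $-R$ ample over $X$. For small $\varepsilon>0$, the divisor
\[
Q_1=\nu^*\big(-K_X-\tfrac12S\big)-\varepsilon R=Q-\tfrac12S_Y-\varepsilon R
\]
is ample over $Z$, and its fractional part is supported on $E\cup S_Y$. By Theorem~\ref{thm.van}, $H^2(Y,\sG(E,Q_1))=0$. Moreover, $\sG(E,Q_1)$ is a subsheaf of $\sG$ with quotient supported on $S_Y$. We conclude by \eqref{eq.support}.
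\end{proof}

For $p\in\Sigma$, choose an affine neighbourhood $U_p$ containing no other singular point, and define
\[
N_p=\operatorname{im}\Big(H^1\big(\nu^{-1}(U_p),\sG\big)\to H^1(U_p\setminus\{p\},\Theta)=T^1_p\Big).
\]

\begin{Lemma}\label{lem.global}
The map $H^1(X^\circ,\Theta)\to\bigoplus_{p}T^1_p/N_p$ is surjective, and the deformations of $X$ are unobstructed.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem.H2}, the coboundary map $H^i(X^\circ,\Theta)\to H^{i+1}_E(Y,\sG)$ is surjective for $i=1$ and injective for $i=2$. By excision, it factors through $\bigoplus_pH^i(U_p\setminus\{p\},\Theta)$. For $i=1$, the kernel of the second factor is $\bigoplus_pN_p$. This proves the first assertion.

By fact (a) of Section~\ref{sec.review}, the obstruction to lifting a deformation of $X$ along a small extension lies in $H^2(X^\circ,\Theta)$. Its restriction to $U_p\setminus\{p\}$ vanishes, since $U_p$ is affine and its only singularity is unobstructed by fact (b). By the injectivity for $i=2$, the obstruction is zero.
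\end{proof}

The rest of the section is devoted to the proof of the following local statement.

\begin{Theorem}\label{thm.local}
Let $p$ be a non-quotient point. If $p$ has type $A_{1,2}/4$, assume that $S\in|-K_X|$. Then $\lambda_p(N_p)=0$.
\end{Theorem}

We work on a small Stein representative $V$ of the cover of $(X,p)$. Choose a resolution $\tV\to V$ that is an isomorphism over $V^*$, has a simple normal crossing exceptional divisor $D$, and admits a morphism $q\colon\tV\to Y$ over $X$. Then $q^{-1}(E)=D$. Fix a generator $\omega$ of the canonical sheaf of $V$, and use it to identify $\Theta$ with $\Omega^2$ on $V^*$.

\begin{Lemma}\label{lem.pull}
The pull-back to $H^1\big(V^*,\Omega^2\big)$ of a class in $N_p$ extends to a class in
\[
H^1\big(\tV,\Omega^2_{\tV}(\log D)(-D-\lfloor q^*B\rfloor)\big).
\]
\end{Lemma}

\begin{proof}
A local section of $\sG$ is a vector field $\theta$ with $\iota_\theta\omega_0=e\eta$, where $\eta$ is a section of $\Omega^2_Y(\log E)$ and $\operatorname{div}e=E-\lceil Q\rceil$. After pull-back to $\tV$ we have $\iota_\theta\omega=(e\omega/\omega_0)\,q^*\eta$, and $q^*\eta$ has logarithmic poles along $D$. The function $e\omega/\omega_0$ has divisor
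\[
q^*(E-\lceil Q\rceil-\nu^*K_X)=q^*\big(E-(\lceil Q\rceil-Q)\big)+q^*B.
\]
The first summand has a positive coefficient along every component of $D$. Hence this integral divisor is at least $D+\lfloor q^*B\rfloor$. We obtain a map of sheaves $q^*\sG\to\Omega^2_{\tV}(\log D)(-D-\lfloor q^*B\rfloor)$ extending the identification on $V^*$.
\end{proof}

\subsection*{The ordinary case}

Namikawa and Steenbrink proved that, for a Gorenstein terminal singular point $V$, the restriction map
\[
H^1\big(\tV,\Omega^2_{\tV}(\log D)(-D)\big)\to H^1\big(V^*,\Omega^2\big)=T^1_V
\]
is not surjective \cite[Theorem 1.1]{NS}; see also \cite[Section 2]{Sano2}. Its image is therefore a proper submodule of the cyclic module $T^1_V$, and so it consists of classes $g$ with $g(0)=0$. By Lemma~\ref{lem.pull}, this proves Theorem~\ref{thm.local} for ordinary points.

\subsection*{The case $cAx/4$}

Let $C=\{h=0\}\subset\C^2$, and let $\sigma=du/h_z=-dz/h_u$ be the usual generator of its dualizing sheaf.

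\begin{Lemma}\label{lem.adj}
If the class of $g(z,u)$ lies in $N_p$, then $g\sigma$ is holomorphic on the normalization of $C$.
\end{Lemma}

\begin{proof}
Put $x_\pm=x\pm\sqrt{-1}\,y$, so that $\varphi=x_+x_-+h$. Let $(z(\tau),u(\tau))$ be the normalization of a branch of $C$. We may assume that $h_z$ does not vanish identically on it; otherwise we use $h_u$ in the same way. On a small bidisc $\Delta^2$ define
\[
j\colon\Delta^2\to V,\qquad (\tau,w)\mapsto(x_+,x_-,z,u)=(0,w,z(\tau),u(\tau)).
\]
Then $j^{-1}(0)=\{0\}$, and $j$ lifts to a map $M\to\tV$ for some sequence of blow-ups $M\to\Delta^2$ over the origin.

Let $\theta\in H^1\big(V^*,\Omega^2\big)$ be the class of $g$. By Lemma~\ref{lem.pull}, it extends to $H^1\big(\tV,\Omega^2_{\tV}\big)$. Since $H^1\big(M,\Omega^2_M\big)=0$, we get $j^*\theta=0$ in $H^1\big(\Delta^2\setminus\{0\},\Omega^2\big)$.

We compute $j^*\theta$ with the cocycle \eqref{eq.cocycle}. The open sets $\{x_-\ne0\}$ and $\{h_z\ne0\}$ pull back to the Stein cover $\{w\ne0\}$, $\{\tau\ne0\}$ of $\Delta^2\setminus\{0\}$. Where $x_-\ne0$, the functions $(x_-,z,u)$ are coordinates on $V$, and we may take $\omega=dx_-\wedge dz\wedge du/x_-$. In these coordinates the cocycle is $\pm g\,\partial_z/h_z$. Hence $j^*\theta$ is represented by
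\[
\pm\frac{dw}{w}\wedge g\sigma .
\]
This form is a coboundary exactly when its Laurent expansion has no term with negative exponents in both $w$ and $\tau$, that is, when $g\sigma$ is holomorphic in $\tau$.
\end{proof}

Suppose that $d\ge6$. Lemma~\ref{lem.adj} says that $g$ belongs to the adjoint ideal of $C$ \cite[Section 9.3.E]{Laz}. Thus $v(g)\ge v(h)-a$ for every exceptional divisorial valuation $v$ over $\C^2$ of discrepancy $a$. The valuation with weights $(2,1)$ has discrepancy $2$, so $v(g)\ge d-2\ge4$. Hence $\alpha=\beta=0$.

Suppose that $h=u^2+z^{2k+1}$ with $k\ge2$. We may take $g$ to be a function of $z=\tau^2$ alone. Since $\sigma$ has a pole of order $2k\ge 4$, we get $\alpha=0$.

\subsection*{The case $A_{1,2}/4$}

For $k=1$ the previous argument gives nothing, in agreement with \cite[Theorem 1.3]{Sano2}. This is the only place where the divisor $S$ is used.

\begin{Lemma}\label{lem.A}
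If $p$ has type $A_{1,2}/4$ and $S\in|-K_X|$, then $N_p=0$.
\end{Lemma}

\begin{proof}
Give $(x_1,x_2,x_3,x_4)=(x,y,z,u)$ the weights $(w_1,w_2,w_3,w_4)=(3,3,2,3)$, so that $\varphi$ is homogeneous of weight $6$. Take for $\omega$ the Poincar\'e residue form. It has weight $5$, and its character under $\mu_4$ is $1$.

Define the exceptional $\Q$-divisor $G$ over $p$ by $\mathfrak b\sO_Y=\sO_Y(-12G)$, and put $\Gamma=q^*G$. On $\tV$ we have
\begin{equation}\label{eq.orders}
\operatorname{div}x_i\ge w_i\Gamma,
\end{equation}
with equality on the open set $\tV_i$ where $x_i^{12/w_i}$ generates $\mathfrak b\sO_{\tV}$. The sets $\tV_i$ cover $\tV$, and $\tV_i\setminus D=\{x_i\ne0\}$.

The pull-back of $S$ to $V$ is defined by a semi-invariant function $s$ with the same character as $\omega$. This character is odd, so $s$ contains no pure power of $z$, and $s\in(x,y,u)$. By \eqref{eq.orders}, $\nu^*S\ge3G$ near $\nu^{-1}(p)$. Hence $2B\ge 3G$, and in particular $q^*B\ge\Gamma$. By Lemma~\ref{lem.pull}, every $\theta\in N_p$ extends to
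\[
H^1\big(\tV,\Omega^2_{\tV}(\log D)(-D-\lfloor\Gamma\rfloor)\big).
\]

By local duality between $\operatorname{Ext}^1(\Omega_V,\omega_V)$ and $H^2_0(\Omega_V)$, cup product and residue give a perfect pairing
\[
H^1\big(V^*,\Omega^2\big)\times H^1\big(V^*,\Omega^1\big)\to H^2\big(V^*,\Omega^3\big)\to\C.
\]
Both spaces are finite-dimensional and can be computed algebraically on the punctured affine cone $\{\varphi=0\}\setminus\{0\}$. They are therefore graded, and the pairing has weight $0$. The first space is spanned by the classes of $1$ and $z$. By \eqref{eq.cocycle}, these have weights $0-6+5=-1$ and $2-6+5=1$. So $H^1\big(V^*,\Omega^1\big)$ is also spanned by classes of weights $\pm1$.

Let $\xi$ be one of these classes. It is represented, for the affine cover $\{x_i\ne0\}$, by a cocycle $(\xi_{ij})$ of homogeneous forms of weight $\ge-1$. Each $\xi_{ij}$ is a finite linear combination of terms
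\[
x_i^{-m}x_j^{-n}\cdot(\text{monomial})\cdot dx_l
\]
of that weight. By \eqref{eq.orders}, the form $dx_l$ is a section of $\Omega^1_{\tV}(\log D)(-\lceil w_l\Gamma\rceil)$. On $\tV_i\cap\tV_j$ the inequality \eqref{eq.orders} is an equality for $x_i$ and $x_j$, and so $\xi_{ij}$ extends there to a section of $\Omega^1_{\tV}(\log D)(\lfloor\Gamma\rfloor)$. Thus $\xi$ extends to $H^1\big(\tV,\Omega^1_{\tV}(\log D)(\lfloor\Gamma\rfloor)\big)$.

It follows that $\theta\cup\xi$ is the restriction of a class in
\[
H^2\big(\tV,\Omega^3_{\tV}(\log D)(-D)\big)=H^2\big(\tV,\omega_{\tV}\big),
\]
and this group vanishes by the Grauert--Riemenschneider theorem. Since the pairing is perfect, $\theta=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm.local}.

\section{Deformation of contractions}

\begin{Definition}
A \emph{deformation of the germ of $f$ over $o$} consists of morphisms of complex spaces $\sX\to\sZ\to\Delta$, where $\Delta$ is a disc, such that:
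\begin{itemize}
\item $\sX\to\sZ$ is projective, and $\sX$ and $\sZ$ are flat over $\Delta$;
\item the fibre over $0\in\Delta$ is the restriction of $f$ over a Euclidean neighbourhood of $o$.
\end{itemize}
It is a \emph{$\Q$-smoothing} if the fibres $\sX_t$, $t\ne0$, have only cyclic quotient singularities.
\end{Definition}

Since $X$ is not compact, the existence of a convergent deformation with a given first-order term requires an argument.

\begin{Lemma}\label{lem.conv}
Let $f\colon X\to Z$ be a Fano contraction. Every first-order deformation of $X$ is induced, near $F$, by a deformation of the germ of $f$ over $o$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem.global}, applied with $S=0$, the given deformation $X_1$ extends to a compatible system of deformations $X_n$ over $\C[t]/\big(t^{n+1}\big)$.

Choose a line bundle $L=\sO_X(-mK_X)$ such that $A_0=\bigoplus_{k\ge0}H^0\big(X,L^k\big)$ is generated in degree $1$ over $H^0(Z,\sO_Z)$. By \eqref{eq.KV}, $H^2(X,\sO_X)=0$ and $H^1\big(X,L^k\big)=0$ for all $k\ge0$. Hence $L$ lifts to compatible line bundles $L_n$, and the rings $A_n=\bigoplus_kH^0\big(X_n,L_n^k\big)$ form a compatible system of flat graded deformations of $A_0$.

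Write $A_0$ as a quotient of $\C[v_1,\dots,v_l][y_0,\dots,y_N]$, where the $v_i$ have degree $0$ and vanish at $o$, and the $y_i$ have degree $1$. Let $\mathbf a$ be a row of homogeneous generators of the ideal, and let $\mathbf r$ be a homogeneous matrix whose columns generate the relations among them. By flatness, these lift to homogeneous matrices $\widehat{\mathbf a}$, $\widehat{\mathbf r}$ over $\C[v][[t]][y]$ such that $\widehat{\mathbf a}\,\widehat{\mathbf r}=0$ and $\widehat{\mathbf a}$ defines the rings $A_n$. Write
\[
\widehat{\mathbf a}=\mathbf a+t\mathbf a_1+t^2\mathbf a_2,\qquad
\widehat{\mathbf r}=\mathbf r+t\mathbf r_1+t^2\mathbf r_2,
\]
where $\mathbf a_1$ and $\mathbf r_1$ have entries in $\C[v][y]$.

The condition $\widehat{\mathbf a}\,\widehat{\mathbf r}=0$ is a finite system of polynomial equations over $\C[v,t]$ in the coefficients of the $y$-monomials of $\mathbf a_2$ and $\mathbf r_2$. It has a solution in $\C[[v,t]]$. By Artin's approximation theorem \cite{Artin68}, it has a solution in $\C\{v,t\}$.

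The resulting convergent equations define a closed subspace $\sX\subset W\times\Delta\times\PP^N$, where $W\subset\C^l$ is a small ball. It agrees with $X_1$ modulo $t^2$. It is flat over $\Delta$ along $t=0$, because all relations lift. Since $\psi\colon\sX\to W\times\Delta$ is proper, we may shrink $W\times\Delta$ so that $\sX$ is flat everywhere.

Finally, let $\sX\to\sZ$ be the Stein factorization of $\psi$. The sheaf $\psi_*\sO_{\sX}$ has no torsion over $\Delta$, so $\sZ$ is flat. Since $R^1f_*\sO_X=0$, Nakayama's lemma gives $R^1\psi_*\sO_{\sX}=0$ along $t=0$. Therefore $\psi_*\sO_{\sX}/t\psi_*\sO_{\sX}=\sO_{Z\cap W}$, and the central fibre of $\sZ$ is $Z\cap W$.
\end{proof}

\begin{Theorem}\label{thm.main}
Let $f\colon X\to Z$ be a Fano contraction with $\dim Z>0$, let $o\in Z$ and $F=f^{-1}(o)$.
\begin{enumerate}
\item[$(1)$] If $f$ is extremal, then the germ of $f$ over $o$ has a $\Q$-smoothing.
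\item[$(2)$] The same holds for arbitrary $f$, provided that $F$ contains no point of type $A_{1,2}/4$, or no fixed component of $|-K_X|$.
\item[$(3)$] In every case, the germ has a deformation whose fibres $\sX_t$, $t\ne0$, have only cyclic quotient singularities and points of type $A_{1,2}/4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose first that $F$ contains no fixed component of $|-K_X|$. By Theorem~\ref{thm.eleph}, this holds if $f$ is extremal. Choose $S\in|-K_X|$ with no component in $F$. After removing finitely many points different from $o$ and shrinking $Z$, the divisor $S$ has no contracted component.

By Theorem~\ref{thm.local}, every $\lambda_p$ factors through $T^1_p/N_p$. By Lemma~\ref{lem.global}, there is then a first-order deformation of $X$ with arbitrarily prescribed leading coefficients at all non-quotient points. Choose one that is good at all of them, and extend it by Lemma~\ref{lem.conv} to a deformation $\sX\to\sZ\to\Delta$ of the germ.

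Since $\sX\to\sZ$ is proper, we can shrink $\sZ$ around $o$ so that all singular points of all fibres $\sX_t$ lie in given small neighbourhoods of the points of $\Sigma$. Quotient points are rigid, and Lemma~\ref{lem.good} applies at the other points. Hence $\sX$ is a $\Q$-smoothing.

In general, we repeat the argument with $S=0$. This gives a deformation that is good at every non-quotient point not of type $A_{1,2}/4$, which completes the proof of (2). Near a point of type $A_{1,2}/4$, the deformation has the form
\[
\big\{x^2+y^2+u^2+z^3+c(t)z=0\big\}/\mu_4 .
\]
If $c$ vanishes identically, the singularity is unchanged. Otherwise the hypersurface is smooth for small $t\ne0$. This proves (3).
\end{proof}

\begin{Corollary}
If $X$ is Gorenstein and $\dim Z>0$, then the germ of $f$ over any point has a deformation with $\sX_t$ smooth for $t\ne0$.
\end{Corollary}

\begin{proof}
All singular points are ordinary and have $r=1$, so the proof of Lemma~\ref{lem.good} gives smooth fibres.
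\end{proof}

\begin{Remark}
The hypothesis $\dim Z>0$ is used only to find the divisor $S$. When $Z$ is a point every divisor is contracted, and we must take $S=0$. The argument then recovers Sano's theorem \cite[Theorem 1.1]{Sano2}, and says nothing more about points of type $A_{1,2}/4$.
\end{Remark}

\section{Deformation of del Pezzo fibrations}

By a del Pezzo fibration we mean an extremal Fano contraction onto a curve. Theorem~\ref{thm.main} answers the question of \cite{MP} for these fibrations; we do not treat the weak ones, where $-K_X$ is only nef and big over $Z$.

\begin{Corollary}
The germ of a del Pezzo fibration along any fibre, multiple or not, has a $\Q$-smoothing.
\end{Corollary}

In contrast with the case of one-dimensional fibres, the local deformations cannot be prescribed arbitrarily. The next example is a relative analogue of \cite[Example 5]{Nam}.

\begin{Example}\label{ex.six}
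Let $b(x_0,x_1)$ be a binary sextic with distinct roots, and let
\[
X=\big\{w^2=z^3+v\,b(x_0,x_1)\big\}\subset\PP(1,1,2,3)\times\mathbb A^1_v,
\]
with its projection $f$ to $\mathbb A^1$. The singular locus consists of the six points $v=z=w=b=0$. At each of them $X$ has local equation $w^2=z^3+vu$, so $X$ is Gorenstein and terminal, and $-K_X=\sO(1)$.

The open set $\{b\ne0\}\subset X$ is isomorphic to an open subset of $\PP(1,1,2,3)$. Its complement consists of six prime divisors, all in $|\sO(1)|$. Hence $\operatorname{Cl}(X)$ is generated by $K_X$, and $f$ is a del Pezzo fibration of degree $1$.

As in the proof of Lemma~\ref{lem.conv}, a first-order deformation of $X$ induces one of its anticanonical ring. It is therefore obtained by adding to the equation a form of degree $6$ with coefficients in $\C[v]$. Modulo $\big(v,w,z^2\big)$, such a form is
\[
c_6(x_0,x_1)+z\,c_4(x_0,x_1),\qquad \deg c_i=i.
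\]
Each space $T^1_p$ has basis $1,z$. The six coefficients of $1$ are the values of $c_6$, and are arbitrary. The six coefficients of $z$ are the values of the binary quartic $c_4$, and satisfy one linear relation. Thus the image of $\operatorname{Ext}^1(\Omega_X,\sO_X)\to\bigoplus_pT^1_p$ has codimension one, and $H^2(X,\Theta_X)\ne0$.
\end{Example}

\end{document}
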